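\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ta}{Theorem 1}
\newtheorem*{tb}{Theorem 2}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The $p$-central geometry and the Bouc complex]{On the homotopy relation between the $p$-central geometry and the distinguished Bouc complex of a finite group}
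\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}\\
We compare the geometry $\Delta$ of commuting $p$-central elements of a finite group $G$ with the distinguished Bouc complex. For all $G$ and $p$, the two become $G$-homotopy equivalent when an explicit family of nonradical subgroups is added to the latter. For every prime there are simple groups in which this family cannot be omitted. We determine all of them for odd $p$, and all of them outside the classical groups of odd characteristic for $p=2$.

\section{Introduction}

The building of a group of Lie type in characteristic $p$ can be recovered, up to homotopy, either from the elementary abelian $p$-subgroups or from the radical $p$-subgroups. By work of Quillen \cite{qu}, Bouc \cite{bouc} and Th\'evenaz and Webb \cite{tw}, these two collections give $G$-homotopy equivalent complexes in every finite group $G$.

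The local geometries of the sporadic groups \cite{bs} often involve only the $p$-central elements. For instance, the $2$-local geometry of $Co_3$ is equivalent to Benson's complex \cite{ben} of elementary abelian subgroups generated by central involutions. Maginnis and Onofrei found its radical counterpart. The main theorem of \cite{mo1} states that this geometry is $G$-homotopy equivalent to the distinguished Bouc complex $|\hB_2|$.

Both complexes make sense for any $G$ and $p$; we denote the first by $\Delta$. Maginnis and Onofrei later extended the equivalence to groups satisfying one of the following hypotheses \cite[Theorem 4.4]{mo2}, \cite[Proposition 3.7]{mo3}: the $p$-central elements are closed under commuting products; $G$ has local or parabolic characteristic $p$; the normalizer of each distinguished subgroup lies in a $p$-local subgroup of index prime to $p$. To our knowledge these are the most general results available, and they leave open whether any hypothesis is needed.

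We prove a form of the equivalence which requires no hypothesis (Theorem 1). We also show that the original form is false at every prime, and we decide for which simple groups it holds (Theorem 2). For example, when $p\ge5$ it fails exactly for $L_n(q)$ with $p\mid q-1$ and $U_n(q)$ with $p\mid q+1$, where $n=p^k$ and $k\ge2$. The classification is complete for odd $p$. For $p=2$ we do not settle the classical groups of odd characteristic, although Theorem 1 applies to them.

Section 2 collects the tools. Section 3 contains the proof of Theorem 1 and the statement of Theorem 2. The latter is proved in Section 4 for sporadic and alternating groups and in the defining characteristic, in Section 5 for classical groups, and in Section 6 for exceptional groups.

\section{Notation and standard results}

\subsection{Subgroup complexes}
Let $G$ be a finite group and $p$ a prime divisor of $|G|$. Let $\Gamma$ be the set of {\it $p$-central} elements, those of order $p$ in the center of some Sylow $p$-subgroup. For a $p$-subgroup $P$ set
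$$\Gamma(P)=\Gamma\cap Z(P),\qquad \widehat P=\gen{\Gamma(P)},\qquad O_P=O_p(N_G(P)).$$
We call $P$ {\it distinguished} if $\widehat P\ne1$, and {\it radical} if $P=O_P$. Write $\mathcal S_p$ and $\mathcal B_p$ for the posets of nontrivial $p$-subgroups and nontrivial radical $p$-subgroups, and $\hS_p$ and $\hB_p$ for their subposets of distinguished members. Let $\mathcal Z_p$ be the poset of nontrivial elementary abelian subgroups generated by elements of $\Gamma$. Its order complex $\Delta=|\mathcal Z_p|$ is the {\it $p$-central geometry} of $G$. None of these posets changes on passing to a normal subgroup of $p'$-index, or to a quotient by a central $p'$-subgroup.

\subsection{Homotopy techniques}
A string $x\le f(x)\ge x_0$ of equivariant poset maps gives an equivariant contraction. We combine this with the following result.

\begin{lem}[{\cite[Theorem 1, Proposition 1.7]{tw}}]\label{tw}
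An inclusion $\mathcal X\subseteq\mathcal Y$ of finite $G$-posets is a $G$-homotopy equivalence if either

(a) $\mathcal X_{\le y}$ is $G_y$-contractible for all $y\in\mathcal Y$, or

(b) $\mathcal Y_{>y}$ is $G_y$-contractible for all $y\in\mathcal Y\setminus\mathcal X$.
\end{lem}

As in \cite{mo2}, the contraction $E\le E\widehat P\ge\widehat P$ of $(\mathcal Z_p)_{\le P}$ shows that $\mathcal Z_p\subseteq\hS_p$ is always a $G$-homotopy equivalence. Bouc's contraction $Q\ge N_Q(P)\le N_Q(P)O_P\ge O_P$ gives the next lemma.

\begin{lem}\label{bouc}
Let $\mathcal C\subseteq\mathcal U\subseteq\mathcal S_p$ be $G$-invariant, with $\mathcal U$ closed under $p$-overgroups and $\mathcal U\cap\mathcal B_p\subseteq\mathcal C$. Then $\mathcal C\subseteq\mathcal U$ is a $G$-homotopy equivalence.
\end{lem}

We are concerned with two properties of $(G,p)$; the second is the weak Borel-Tits property of \cite[Remark 4.2]{mo1}.

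\smallskip
(H): {\it $\Delta$ and $|\hB_p|$ are $G$-homotopy equivalent.}

(BT): {\it For each $E\in\hS_p$, the group $N_G(E)$ normalizes some $R\in\hB_p$.}

\smallskip
\noindent Since $N_G(E)$ fixes the vertex $\widehat E$ of $\Delta$, property (H) implies (BT).

\subsection{Radical subgroups}
\begin{lem}\label{rad}
(a) A radical subgroup $R$ contains every $p$-subgroup normalized by $N_G(R)$.

(b) A radical subgroup of a direct product is a product of radical subgroups of the factors.

(c) Let $K\trianglelefteq G$. If $R$ is radical in $G$, then $R\cap K$ is radical in $K$. If $P$ is radical in $K$, then $O_P$ is radical in $G$ and $O_P\cap K=P$.
\end{lem}

\begin{proof}
If $N_G(R)$ normalizes the $p$-group $Y$, then $N_{YR}(R)\le O_R=R$, so $YR=R$. This is (a), which implies (b) and the first part of (c). Finally, $O_P\cap K=O_p(N_K(P))=P$, whence $N_G(O_P)=N_G(P)$.
\end{proof}

\begin{lem}\label{axb}
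Let $E$ be an abelian $p$-subgroup and $R$ a $p$-subgroup normalized by $C_G(E)$. Then $C_R(E)\le O_p(C_G(E))$, and $R$ centralizes every quasisimple normal subgroup $K$ of $C_G(E)$.
\end{lem}

\begin{proof}
The group $C_R(E)$ is normal in $C_G(E)$, so it is centralized by $K$. By Thompson's $A\times B$ lemma the $p'$-elements of $K$ centralize $R$, and they generate $K$.
\end{proof}

\section{The homotopy relation}

We first show that the upper link of $P$ in $\hS_p$ is determined by the action of $N_G(P)/P$ on the set $\Gamma(P)$.

\begin{prop}\label{link}
For $P\in\hS_p$ let $\cL(P)$ consist of the $p$-subgroups $T$ with $P<T\le N_G(P)$ which centralize some element of $\Gamma(P)$. Then $\cL(P)\subseteq(\hS_p)_{>P}$ is an $N_G(P)$-homotopy equivalence.
\end{prop}

\begin{proof}
Let $P<Q\in\hS_p$. If $\Gamma(Q)$ meets $P$, then $N_Q(P)$ is the largest member of $\cL(P)_{\le Q}$. Otherwise $P<P\widehat Q$. As $\widehat Q$ centralizes $P$, the string $T\le T\widehat Q\ge P\widehat Q$ then contracts $\cL(P)_{\le Q}$ equivariantly. Apply Lemma \ref{tw}(a).
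\end{proof}

\begin{ntn}
Let $\cN_p$ be the collection of distinguished nonradical subgroups $P$ such that

(N1) $P$ is radical in $C_G(\widehat P)$, and

(N2) a Sylow $p$-subgroup of $N_G(P)$ centralizes no element of $\Gamma(P)$.

\noindent Since $N_G(P)\cap C_G(\widehat P)\trianglelefteq N_G(P)$, condition (N1) says that $C_{O_P}(\widehat P)=P$. In particular $[O_P,\widehat P]\ne1$ for $P\in\cN_p$.
\end{ntn}

\begin{ta}
For every finite group $G$ and every prime $p$ dividing $|G|$, the complexes $\Delta$ and $|\hB_p\cup\cN_p|$ are $G$-homotopy equivalent.
\end{ta}

\begin{proof}
Let $P\in\hS_p$ lie outside $\hB_p\cup\cN_p$. If (N1) fails, put $O=C_{O_P}(\widehat P)$. Otherwise (N2) fails, so every $p$-subgroup of $N_G(P)$ centralizes an element of $\Gamma(P)$, and we put $O=O_P$. In both cases $P<O\trianglelefteq N_G(P)$, and the string $T\le TO\ge O$ stays in $\cL(P)$. By Proposition \ref{link} and Lemma \ref{tw}(b), the inclusion $\hB_p\cup\cN_p\subseteq\hS_p$ is a $G$-homotopy equivalence.
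\end{proof}

\begin{prop}\label{crit}
Each of the following conditions implies {\rm(H)}.

(a) $\Gamma\cup\{1\}$ is closed under commuting products.

(b) For $z\in\Gamma$, the group $C=C_G(z)$ satisfies $C_C(O_p(C))\le O_p(C)$.

(c) Every radical subgroup which meets $\Gamma$ is distinguished.

(d) Every nonabelian $p$-subgroup is distinguished.

(e) A Sylow $p$-subgroup $S$ has an abelian subgroup $A$ of index $p$.
\end{prop}

\begin{proof}
The first two cases are due to Maginnis and Onofrei. Under (a), condition (N2) never holds, so $\cN_p=\emptyset$. Condition (b) is parabolic characteristic $p$; see \cite[Propositions 2.5 and 3.7]{mo3}. Under (c), Lemma \ref{bouc} applies to both $\hB_p$ and $\hS_p$, with $\mathcal U$ the collection of $p$-subgroups meeting $\Gamma$. Clearly (d) implies (c). Under (e), a nonabelian $U\le S$ satisfies $UA=S$, so $1\ne Z(U)\cap A\le Z(S)$ and (d) holds.
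\end{proof}

For $Co_3$ and $p=2$ condition (a) holds, and $\Delta$ is $G$-homotopy equivalent to the $2$-local geometry \cite[Section 3]{mo1}. Thus Theorem 1 specializes to the main theorem of \cite{mo1}.

From now on $\epsilon=\pm1$, with $L^+_n=L_n$, $L^-_n=U_n$, $E^+_6=E_6$ and $E_6^-={}^2E_6$.

\begin{tb}
Let $G$ be a nonabelian finite simple group and $p$ a prime dividing $|G|$. If $p=2$, assume that $G$ is not a classical group of odd characteristic. Then $\Delta$ and $|\hB_p|$ are $G$-homotopy equivalent if and only if $(G,p)$ does not occur in Table $1$.
\end{tb}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$p$&$G$&Conditions\\
\hline
odd&$L^\epsilon_n(q)$&$p\mid q-\epsilon$, \ $n=p^k$, \ $k\ge2$, \ $G\ne U_9(2)$\\
$3$&$L_n(4),\ U_n(2),\ U_n(8)$&$n\ge10$, \ $n\equiv0,1,2\pmod 9$\\
$3$&$E_6^\epsilon(q)$&$9\mid q-\epsilon$\\
$3$&$E_7(q)$&$q=2,4,8$\\
$2$&$A_n$&$\lfloor n/4\rfloor$ not of the form $2^a-2^b$\\
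$2$&$E_6^\epsilon(q)$&$q$ odd, \ $q-\epsilon$ a power of $2$\\
$2$&$E_8(q)$&$q$ odd\\
\hline
\end{tabular}

\medskip
{\bf Table 1:} {\it Simple groups for which {\rm(H)} fails}
\end{center}

The proof uses the classification of the finite simple groups and occupies the rest of the paper. We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $U_3(3)$ and $L_2(8)$, and we count the Tits group among the sporadic groups.

\section{Sporadic and alternating groups}

Most cases of the first proposition are covered by the criteria of \cite{mo2,mo3}.

\begin{prop}
Property {\rm(H)} holds for the simple groups of Lie type in characteristic $p$, and for the sporadic groups at all primes.
\end{prop}

\begin{proof}
We use Proposition \ref{crit}. In the defining characteristic, (b) follows from the Borel-Tits theorem. For sporadic groups we read the centralizers from \cite[Section 5.3]{gls}. Let $p=2$. Then (a) holds for the nine groups with one class of involutions, for $Fi_{23}$, whose involutions are all $2$-central, and for $Co_3$. The others satisfy (b). Let $p$ be odd. If $|G|_p\le p^4$ then (e) holds. Otherwise (b) holds, except for $Ly$ and $Suz$ at $p=3$. In $Ly$ all elements of order $3$ are $3$-central. In $Suz$ the only class which is not $3$-central has centralizer $3^2\times A_6$, with abelian Sylow $3$-subgroups, so (d) holds.
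\end{proof}

\begin{prop}\label{altodd}
Property {\rm(H)} holds for $A_n$ when $p$ is odd.
\end{prop}

\begin{proof}
We may work in $S_n$. Suppose $P\in\cN_p$ and put $E=\widehat P$. Partition the points according to their stabilizers in $E$. This gives the set $\Omega_0$ of fixed points and sets $\Omega_i=E_i\times\{1,\dots,m_i\}$, where $E_i\ne1$ is the quotient of $E$ acting faithfully on $\Omega_i$. Then
$$C_{S_n}(E)=\Sym(\Omega_0)\times\prod_i E_i\wr S_{m_i}.$$
By (N1) and Lemma \ref{rad}, $P=P_0\times\prod E_i\wr P_i$, with the $P_i$ radical in the respective symmetric groups. Hence $GL(E_i)$, acting on the first coordinate of $\Omega_i$ and trivially elsewhere, normalizes $P$.

The group $O_P$ permutes the $\Omega_i$, $i\ge1$. If an element of $O_P$ moved $\Omega_i$, its commutator with $-1\in GL(E_i)$ would be an involution in $O_P$. So $O_P$ acts on each $E_i$, and it does so through $O_p(GL(E_i))=1$. Thus $[O_P,E]=1$, a contradiction. Now apply Theorem 1.
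\end{proof}

A {\it basic} $2$-group is an iterated wreath product of regular elementary abelian $2$-groups, of ranks $c_1,\dots,c_t\ge1$. Its normalizer in the symmetric group on its support has quotient $\prod GL_{c_i}(2)$ by it. Every radical $2$-subgroup of a symmetric group is a direct product of basic groups with disjoint supports \cite[Section 2]{af}.

\begin{prop}
For $G=A_n$ and $p=2$, property {\rm(H)} holds if and only if $\lfloor n/4\rfloor$ has the form $2^a-2^b$.
\end{prop}

\begin{proof}
An even involution moving $m$ points lies in $\Gamma$ exactly when $\binom nm$ is odd, that is, when $m$ is a sum of distinct terms of the binary expansion of $n$.

Suppose $\lfloor n/4\rfloor=2^a-2^b$. Then all powers of $2$ between $2^{b+2}$ and $n$ occur in this expansion. Let $P$ be radical in $G$ and meet $\Gamma$. Write $P=R\cap G$ with $R$ radical in $S_n$. Then $R$ moves at least $2^{b+2}$ points. Either it has an orbit of at least that length, or some union of nontrivial orbits has exactly $2^{b+2}$ points. An involution of $Z(R)$ with this support lies in $\Gamma(P)$, and Proposition \ref{crit}(c) applies.

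Otherwise there is $d\ge1$ such that $2^{d+1}$ occurs in the expansion, $2^{d+2}$ does not, and $n>2^{d+3}$. Let $A$ be a regular elementary abelian group on a set $\Lambda$ of size $2^d$. Let $A\wr S_4$ act on the union $\Omega$ of four copies of $\Lambda$, let $\Omega'$ be the set of remaining points, and put
$$H=G\cap\big((A\wr S_4)\times\Sym(\Omega')\big).$$
We show that $\hS_2^H$ is contractible and $\hB_2^H$ is not.

{\it Step 1: the fixed subposets.} Let $P$ be a $2$-subgroup of $S_n$ normalized by $H$. Its orbits form an $H$-invariant partition. An orbit meeting both $\Omega$ and $\Omega'$ would contain all $n$ points, but $n$ is not a power of $2$. So $P$ stabilizes $\Omega'$. It acts trivially there, being normalized by the alternating group on $\Omega'$. Similarly, an orbit meeting two copies of $\Lambda$ contains both, and so equals $\Omega$. Hence either $P$ is transitive on $\Omega$, or $P\le B^4$, where the restriction $B$ of $P$ to $\Lambda$ is normalized by $A$.

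In the transitive case the involutions of $Z(P)$ move $2^{d+2}$ points, so $P$ is not distinguished. On the other hand, $B^*=B^4\cap G$ is distinguished for every $A$-invariant $2$-group $B\ne1$ on $\Lambda$: let an involution of $C_{Z(B)}(A)$ act on two copies of $\Lambda$. Thus $P\le(BA)^*\ge A^*$ contracts $\hS_2^H$.

If $P\in\hB_2^H$, then $R=O_2(N_{S_n}(P))$ is radical in $S_n$ and normalized by $H$. It is intransitive on $\Omega$ because $|R:P|\le2$. So $R=B^4$ and $P=B^*$. By Lemma \ref{rad}(c), $\hB_2^H$ is therefore the poset of $A$-invariant $B\ne1$ with $B^4$ radical in $S_n$.

Let $\cP$ be the poset of nontrivial $A$-invariant direct products of basic groups on $\Lambda$. A member $B$ has $k$ conjugate factors and no fixed points, and
$$N_{S_n}(B^4)/B^4\cong\Big(\prod GL_{c_i}(2)\Big)\wr S_{4k}\times\Sym(\Omega').$$
This group has a nontrivial normal $2$-subgroup exactly when $k=1$ and all $c_i=1$. Hence $\hB_2^H$ is obtained from $\cP$ by deleting the Sylow $2$-subgroups $D$ of $\Sym(\Lambda)$ which contain $A$.

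{\it Step 2: the Euler characteristic.} By Lemma \ref{bouc}, $\cP$ is homotopy equivalent to $\mathcal S_2(\Sym(\Lambda))^A$, which is contractible. Thus $\tilde\chi(\hB_2^H)=\sum_D\mu(1,D)$, where $\mu$ is the M\"obius function of $\cP\cup\{1\}$.

Let $B\in\cP$ be transitive. Its base group is generated by the elements of $B$ which have a fixed point, so it is the largest intransitive member of $\cP\cup\{1\}$ below $B$. It is trivial exactly when $B$ is regular. Therefore the sum of $\mu(1,B')$ over the transitive $B'\le B$ is $-1$ for regular $B$, and $0$ otherwise. M\"obius inversion gives
$$\mu(1,D)=-\sum_{A'}\mu(A',D),$$
where $A'$ runs over the $A$-invariant regular elementary abelian subgroups of $D$. One of these is $A$.

Fix $A'$ and identify $\Lambda$ with it. The block systems of a basic group $B\ge A'$ are the coset partitions of a flag $1<U_1<\dots<U_t=A'$. The group $B$ is generated by the permutations which translate one coset of some $U_i$ by an element of $U_i$ and fix all other points. Every flag arises in this way. The $U_i$ are the only nontrivial subgroups of $A'$ whose partial translations all lie in $B$, because the stabilizer of a $U_i$-coset induces a regular group on its $U_{i-1}$-cosets. So inclusion of these basic groups is inclusion of flags, and $D$ corresponds to a complete flag.

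The basic groups between $A'$ and $D$ thus form a Boolean lattice of rank $d-1$. They are pairwise nonconjugate, so $A$ normalizes each of them. Hence $\mu(A',D)=(-1)^{d-1}$ for all $A'$ and $D$, and $\tilde\chi(\hB_2^H)\ne0$.
\end{proof}

\begin{rem}
The two complexes need not even be homotopy equivalent. Take $G=S_{10}$ and $p=2$, so that $\Gamma$ consists of the involutions moving $2$, $8$ or $10$ points. As in Proposition \ref{altodd}, a group $P\in\cN_2$ is a product of basic groups. A Sylow $2$-subgroup $T$ of $N_G(P)$ then centralizes an involution of $Z(P)$ with any prescribed nonempty $T$-invariant support inside that of $P$. By (N2), $P$ moves exactly four points, so it is one of the $630$ conjugates of $\gen{(12),(34)}$. These do lie in $\cN_2$.

In $\hB_2\cup\cN_2$ the lower link of $P$ consists of two points. The upper link is equivalent to $\cL(P)\cong\mathcal S_2(S_6)$, hence to the building of $Sp_4(2)$, a wedge of $16$ circles. So $\chi(\Delta)$ and $\chi(\hB_2)$ differ by $630\cdot16$.
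\end{rem}

\section{Classical groups}

In this section $p$ is odd, and $G$ is a simple classical group of characteristic other than $p$, with natural module $V$. Let $I=I(V)$ be the full isometry group, or $GL(V)$ in the linear case. Direct sums are orthogonal when there is a form, and the group of a summand acts trivially on the other summands.

\begin{lem}\label{block}
Let $V=V_0\oplus\dots\oplus V_k$ and $R=\prod R_i$, with $R_i$ a $p$-subgroup of $I(V_i)$. Suppose $M=N_I(R)$ stabilizes $V_0$ and permutes the other summands. If $O_p(M)$ moves $V_i$, then $p=3$, the $M$-orbit of $V_i$ has length three, and $N_{I(V_i)}(R_i)$ is a $3$-group.
\end{lem}

\begin{proof}
Suppose $h\in M$ takes $V_r$ to $V_s\ne V_r$. The map which is $h$ on $V_r$, $h^{-1}$ on $V_s$ and the identity on the other summands lies in $M$. So $M$ induces the product of the full symmetric groups on its orbits, and the first two claims follow. If $g\in O_p(M)$ moves $V_i$ and $a\ne1$ is a $p'$-element of $N_{I(V_i)}(R_i)$, then $[g,a]$ is a nontrivial $p'$-element of $O_p(M)$, which is absurd.
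\end{proof}

\begin{prop}
Property {\rm(H)} holds unless $G=L_n^\epsilon(q)$ with $p\mid q-\epsilon$.
\end{prop}

\begin{proof}
Outside the excluded case we may replace $G$ by $I$. Suppose $P\in\cN_p$ and put $E=\widehat P$. Grouping the irreducible $E$-submodules by their kernels gives $V=V_0\oplus\dots\oplus V_k$. Here $V_0=C_V(E)$, and $E$ induces a fixed-point-free group $Z_i$ of order $p$ on each other $V_i$. Then $C_I(E)=I(V_0)\times\prod C_i$, with $C_i=C_{I(V_i)}(Z_i)$. By (N1), $P=\prod P_i$ with $P_i$ radical in the $i$-th factor.

Since $[O_P,E]\ne1$, the group $O_P$ moves some $V_i$. By Lemma \ref{block}, $p=3$ and $N_{I(V_i)}(P_i)$ is a $3$-group. As $P_i$ is radical in $C_i$, it is a Sylow $3$-subgroup of $C_i$. By our hypothesis on $I$, the two primitive cube roots of unity have equal multiplicities as eigenvalues of a generator of $Z_i$. This generator is therefore conjugate to its inverse in $I(V_i)$, since semisimple isometries without eigenvalues $\pm1$ are classified by their characteristic polynomials \cite{wall}. By the Frattini argument $N_{I(V_i)}(P_i)$ has even order, a contradiction.
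\end{proof}

\begin{ntn}
For the rest of the section $G=L_n^\epsilon(q)$ with $p\mid q-\epsilon$. If $n<2p$ then Proposition \ref{crit}(e) applies, so we assume $n\ge2p$. Let $Z=Z(I)$ and $J=SL_n^\epsilon(q)Z$, so that $G=J/Z$. Bars denote images in $I/Z$. For a $p$-subgroup $P\le G$, let $\tilde P$ be the Sylow $p$-subgroup of its inverse image. Let $\omega$ be a primitive $p$-th root of unity.
\end{ntn}

\begin{lem}\label{gamma}
The set $\Gamma$ consists of the elements $\bar t$, where $t\in I$ is nonscalar, $t^p=1$, and the multiplicities $n_1,\dots,n_p$ of the eigenvalues $\omega^i$ satisfy the following condition. If $n$ is a power of $p$, all $n_i$ equal $n/p$. Otherwise $n!/(n_1!\cdots n_p!)$ is prime to $p$.
\end{lem}

\begin{proof}
A Sylow $p$-subgroup of $G$ is $\overline{DW}$, where $D$ is the group of diagonal $p$-elements of determinant one and $W$ is a Sylow $p$-subgroup of $S_n$. As $n\ge6$, the group $W$ is faithful on $\overline D$. So the center consists of the $\bar t\in\overline D$ with $[t,W]\le Z$. Such a $t$ commutes with every element of $W$ which has a fixed point, and these elements generate $W$ unless $n$ is a power of $p$. In that case they generate the base group of $W$, and the top $p$-cycle multiplies $t$ by a power of $\omega$. If $\bar t$ has order $p$, we scale $t$ to have an eigenvalue $1$ and obtain the stated condition.

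Conversely, let $t$ satisfy the condition. If $p\mid n$, then $p$ divides all $n_i$, so $\det t=1$. Otherwise $|I:J|$ is prime to $p$. Thus $\bar t\in G$, and $\bar t$ is $I$-conjugate to a central element of $\overline{DW}$.
\end{proof}

Note that $q-\epsilon$ is a power of $3$ exactly for $L_n(4)$, $U_n(2)$ and $U_n(8)$, and that $3\mid\binom n3$ exactly when $n\equiv0,1,2\pmod9$.

\begin{prop}
Suppose $n$ is not a power of $p$. Then {\rm(H)} fails if and only if $p=3$, $q-\epsilon$ is a power of $3$, and $3\mid\binom n3$.
\end{prop}

\begin{proof}
For $t$ as in Lemma \ref{gamma} the $n_i$ are not all equal, so $t$ is conjugate to no other scalar multiple of itself. Hence an element commuting with $t$ modulo $Z$ commutes with $t$.

Suppose $P\in\cN_p$. Let $V_1,\dots,V_k$ be the common eigenspaces of the lifts of $\Gamma(P)$, and let $L=\prod I(V_i)$. By (N1), $\tilde P$ is radical in $L\cap J$. By Lemma \ref{rad}, $R=O_p(N_L(\tilde P))$ is a product of radical subgroups $R_i$ of the $I(V_i)$, and $R\cap J=\tilde P$. The group $M=N_I(\tilde P)=N_I(R)$ permutes the $V_i$, and $O_p(M)$ moves some $V_i$ because $[O_P,\widehat P]\ne1$.

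By Lemma \ref{block}, $p=3$ and $R_i$ is a self-normalizing Sylow $3$-subgroup of $I(V_i)$. So $q-\epsilon$ is a power of $3$. Also $\dim V_i=1$, since a Sylow $3$-subgroup of $S_m$, $m\ge2$, is normalized by an involution. All one-dimensional $V_j$ have $R_j=I(V_j)$, so they form one $M$-orbit and there are exactly three of them. Let $t$ be $\omega$ on these and $1$ on the other summands. If $3\nmid\binom n3$, then $\bar t\in\Gamma(P)$ and $M$ centralizes $t$, contrary to (N2). By Theorem 1, the three conditions are necessary for (H) to fail.

Now assume these conditions; then $n\ge10$. Let $m$ be the $3$-part of $n$, so $m=1$ or $m\ge9$. Write $V=V_1\oplus\dots\oplus V_5$ with dimensions $1,1,1,m-1,n-m-2$, and set $U=V_1\oplus V_2\oplus V_3$. For $i\le3$ let $t_i$ be $\omega$ on $V_i\oplus V_4$ and $1$ on the other summands. Then $E=\gen{\bar t_1,\bar t_2,\bar t_3}\in\mathcal Z_3$. The monomial group on $V_1,V_2,V_3$ has a normal Sylow $3$-subgroup. Its subgroup $Y$ of elements of determinant one is irreducible on $U$ and normalizes $E$.

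Suppose $N_G(E)$ normalizes $R\in\hB_3$. Each of $V_4,V_5$ is zero or has dimension at least $7$. By Lemma \ref{axb}, $\tilde R$ centralizes the perfect groups $I(V_4)'$ and $I(V_5)'$ modulo $Z$, hence centralizes them. So $\tilde R$ stabilizes $U$ and acts by scalars on $V_4$ and on $V_5$.

A lift of an element of $\Gamma(R)$ is central in $\tilde R$, and it is not scalar on $U$. Indeed, otherwise it would have a nonzero multiplicity $r\in\{3,m-1,n-m-2\}$, and $3\mid\binom nr$ for each such $r$. Therefore the lifts of $\Gamma(R)$ have three common eigenspaces $U_1,U_2,U_3$ on $U$, permuted transitively by $Y$, and $\tilde R$ is abelian. As $Y$ fixes the characters of $\tilde R$ on $V_4$ and $V_5$, the $U_i$ are exactly the one-dimensional eigenspaces of $\tilde R$ on $V$. So $N_I(\tilde R)$ normalizes the analogue of $Y$ built on the $U_i$. By Lemma \ref{rad}(a) this nonabelian group lies in $\tilde R$, a contradiction. Thus (BT) fails.
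\end{proof}

\begin{prop}
If $n=p^k$ with $k\ge2$, then {\rm(H)} holds if and only if $G=U_9(2)$.
\end{prop}

\begin{proof}
Assume $G\ne U_9(2)$. Write $V=V_1\oplus V_2$ with $V_1=U$ and $V_2=U\otimes M$, where $\dim U=p$ and $\dim M=p^{k-1}-1$. The group $K=SL^\epsilon(M)$ is quasisimple. Let $X\le SL^\epsilon(U)$ be extraspecial of order $p^3$ and exponent $p$. Its normalizer in $I(U)$ induces $SL_2(p)$ on $X/Z(X)$ \cite[Section 4.6]{kl}, so $B=N_{I(U)}(X)'$ is irreducible on $X/Z(X)$.

Let $X_i$ be the copy of $X$ acting on $V_i$. Let $E\cong p^3$ be the image of the group generated by $Z(X_1)$ and the diagonal copy of $X$. The noncentral elements of the diagonal copy map into $\Gamma$, so $E$ is distinguished. It is normalized by $X_1$, $X_2$ and the diagonal copy of $B$. The inverse image of $C_G(E)$ stabilizes $V_1$ and $V_2$ and normalizes $X_2$, so $\overline K\trianglelefteq C_G(E)$.

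Suppose $N_G(E)$ normalizes $R\in\hB_p$. By Lemma \ref{axb}, $\tilde R\le C_I(K)=I(U)\times I(U)$. Let $R_1,R_2$ be its projections, let $Z_0$ be the group of scalar $p$-elements of $I(U)$, and put $X^*=XZ_0$. The normalizer of $X^*$ in the $p$-group $R_iX^*$ is $B$-invariant, so it acts trivially on $X^*/Z_0$. It therefore induces inner automorphisms of $X^*$, and equals $X^*$ by Schur's lemma. Hence $Z_0\le R_i\le X^*$.

Let $\bar t\in\Gamma(R)$ with $t^p=1$. Then $t$ is nonscalar on $V_2$, as $\dim V_2>n/p$. It is nonscalar on $V_1$, as $\dim M$ does not divide $n/p$. The irreducibility of $B$ gives $R_1=R_2=X^*$, and so $Z(X_1)=[\tilde R,X_1]\le\tilde R$. Thus $V_1$ and $V_2$ are the homogeneous components of $\tilde R$. Their dimensions differ, so $N_I(\tilde R)$ normalizes $X_1=\Omega_1(R_1)$. By Lemma \ref{rad}(a), $X_1\le\tilde R$. But $[t,X_1]=Z(X_1)\not\le Z$, contrary to $\bar t\in Z(R)$. So (BT) fails.

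Finally let $G=U_9(2)$ and $p=3$. We verify Proposition \ref{crit}(c). Let $P$ be radical and contain $\bar t\in\Gamma$, where $t^3=1$. Write $\tilde P=R\cap J$ with $R$ radical in $I$, and let $V_i$ be the eigenspaces of $\Omega_1(Z(R))$. By Lemma \ref{rad}, $R=\prod R_i$ with $R_i$ radical in $I(V_i)$, and each $Z(R_i)$ is cyclic. No $V_i$ has dimension $2$, since $GU_2(2)$ has a normal Sylow subgroup $3^2$. If all dimensions are $1$ or $3$, then $Z(R)$ contains an element with multiplicities $3,3,3$, and we are done.

Otherwise some $V_i$ has dimension at least $4$. Then $t$ is nonscalar on $V_i$, so $R_i$ is noncyclic. Hence $R_i$ has a normal subgroup $\gen{\omega,s}\cong3^2$ with $[s,R_i]=\gen\omega$. The three eigenvalues of $s$ have equal multiplicities on every $R_i$-submodule, also after extending scalars. If $\dim V_i=9$, then $\bar s\in\Gamma(P)$. The only other possibility is $\dim V_i=6$. A Sylow $3$-subgroup of $GU_6(2)$ is $(3\wr3)^2$, so $V_i$ is then an orthogonal sum of two absolutely irreducible $R_i$-modules. The centralizer of $R_i$ in $I(V_i)$ is $GU_2(2)$ or $3^2$, and Lemma \ref{rad}(a) puts a group $3^2$ inside $Z(R_i)$. This is impossible.
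\end{proof}

\section{Exceptional groups}

Let $G=\bG^F/Z(\bG^F)$ be of exceptional type, including ${}^3D_4$ and the Suzuki and Ree groups. Here $\bG$ is a simply connected simple algebraic group in characteristic other than $p$. If the center is a $p'$-group we replace $G$ by $\bG^F$. Centralizers of semisimple elements of $\bG$ are connected. So, by Lang's theorem, semisimple elements of $\bG^F$ which are conjugate in $\bG$ are conjugate in $\bG^F$. We name an element by the type of its centralizer. The classes of elements of orders $2$ and $3$, and their centralizers, are taken from \cite[Sections 4.5 and 4.7]{gls}.

\begin{prop}\label{exc}
Property {\rm(H)} holds in the following cases: $p\ge5$; $p=3$ and $G$ is neither $E_7(q)$ nor $E_6^\epsilon(q)$ with $3\mid q-\epsilon$; $p=2$ and $G$ is neither $E_6^\epsilon(q)$ nor $E_8(q)$.
\end{prop}

\begin{proof}
Let $p$ be odd. We look for one class of subgroups of order $p$ having a member in the center of every nonabelian $p$-subgroup $U$. Taking $U$ to be a Sylow subgroup then shows that this class is $p$-central, and Proposition \ref{crit}(d) applies. Choose $x\in U'\cap Z(U)$ of order $p$. It lies in the center of the semisimple group $C_{\bG}(x)'$.

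Suppose $p\ge5$, or $p=3$ and $\bG$ has rank at most $4$. For reasons of rank, a simple factor of $C_{\bG}(x)'$ whose center has order divisible by $p$ has type $A_{p-1}$. Two such factors occur only as $A_4A_4$ in $E_8$ or $A_2\tilde A_2$ in $F_4$, and in these subgroups both factors have the same center. Also every $\tilde A_2$ subsystem of $F_4$ lies in an $A_2\tilde A_2$. So $\gen x$ is the center of a subsystem subgroup $A_{p-1}$ with long roots. In each of the root systems concerned these subsystems form at most one class, as required.

If $p=3\nmid q-\epsilon$, then $F_4(q)$ has index prime to $3$ in $E_6^\epsilon(q)$, which therefore inherits condition (d).

Let $p=3$ and $G=E_8(q)$. Elements of order $3$ have types $E_7T_1$, $D_7T_1$, $E_6A_2$ and $A_8$, and $x$ has one of the last two. We claim that $Z(U)$ always contains an element of type $E_6A_2$. We may assume $C_{\bG}(x)=SL_9/\mu_3$ and $\gen x=\mu_9/\mu_3$, where $\mu_r$ is the group of scalar $r$-th roots of unity. The inverse image $\tilde U\le SL_9$ of $U$ has $\mu_9$ in its derived group, so determinants show that it is irreducible.

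Let $y\in\tilde U$ map to an element of order $3$ in $Z(\tilde U/\mu_9)$. By Schur's lemma $[y,\tilde U]=\mu_3$. The eigenvalues of $y$ thus form a coset $\nu\mu_3$, each with multiplicity $3$, and $\nu^9=1$. Replace $y$ by $\nu^{-1}y$. Its image is central in $U$ and has order $3$. It is trivial on $18$ roots of $SL_9$ and on $30$ weights of each of $\Lambda^3$ and $\Lambda^6$, hence on $78$ roots of $E_8$. So it has type $E_6A_2$.

For $p=2$ we verify Proposition \ref{crit}(a). The groups $G_2(q)$, ${}^2G_2(q)$ and ${}^3D_4(q)$ have one class of involutions. In $F_4(q)$, an element $z\in\Gamma$ has centralizer $Spin_9$, in which every involution $t\ne z$ is conjugate to $tz$. In $E_7(q)$, the set $\Gamma$ consists of the images of the noncentral involutions $t$ of $\bG^F$. Such a $t$ has eigenspaces of dimensions $24$ and $32$ on the minuscule module, so it is not conjugate to $-t$. Hence commuting elements of $\Gamma$ lift to commuting involutions, and closure follows.
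\end{proof}

\begin{prop}
Let $G=E_6^\epsilon(q)$ and $p=2$, or let $G=E_7(q)$, $p=3$ and $q\equiv\epsilon\pmod3$. Then {\rm(H)} fails if and only if $q-\epsilon$ is a power of $p$.
\end{prop}

\begin{proof}
The set $\Gamma$ is the class of type $D_5T_1$, respectively $E_6T_1$. Each $z\in\Gamma$ lies in the one-dimensional torus $\bA_z=Z(C_{\bG}(z))^\circ$, which has the same centralizer as $z$. This torus is spanned by a minuscule coweight, and $F$ acts on it as the $\epsilon q$-th power map. For $P\in\hS_p$ the tori $\bA_z$, $z\in\Gamma(P)$, therefore commute. They generate a torus $\bA_P\ge\widehat P$ which centralizes $P$ and is normalized by $N_G(P)$.

Suppose a prime $\ell\ne p$ divides $q-\epsilon$. The elements of order dividing $\ell$ in $\bA_P$ form a normal subgroup of $N_G(P)$, so $O_P$ centralizes them. An integral matrix of $p$-power order which is the identity modulo $\ell$ is the identity. Thus $O_P$ centralizes $\bA_P$, and $\cN_p=\emptyset$.

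Now let $q-\epsilon$ be a power of $p$. Choose a maximal torus on which $F$ is the $\epsilon q$-th power map, and a subsystem subgroup $\bX\bY$ of type $A_{p-1}A_5$ containing it. Let $e_1,\dots,e_p$ and $f_1,\dots,f_6$ be the weights of the natural modules of $\bX$ and $\bY$; we identify weights with coweights. Up to sign, the minuscule weights of $\bG$ are the $e_i+f_j$ and the sums of $p$ distinct $f_j$. Up to sign, the roots outside $\bX\bY$ are the sums of one $e_i$ and $p+1$ distinct $f_j$.

Let $\bK\cong SL_5$ have roots $f_i-f_j$ with $i,j\le5$. The roots orthogonal to those of $\bK$ are the roots of $\bX$. The minuscule weights orthogonal to them are the $\pm(e_i+f_6)$. These span a torus $\bA$ of dimension $p$, with centralizer $\bA\bK$, which contains exactly $p$ tori of the form $\bA_z$.

Let $z_i=(e_i+f_6)(\omega)\in\Gamma$, with $\omega$ a primitive $p$-th root of unity. This is defined since the coroot lattice has $p'$-index in the coweight lattice. The sum $pf_6$ of the $p$ coweights pairs to $0$ modulo $p$ with exactly the roots of $\bX\bY$. So $x=z_1\cdots z_p$ has centralizer $\bX\bY$; in particular $x\notin\Gamma\cup\{1\}$. Let $w\in N_{\bX}(\bA)^F$ be a $p$-element permuting the $z_i$ cyclically. As $x\ne1$, the group $E=\gen{z_1,\dots,z_p}$ has rank $p$. Hence it contains all elements of order $p$ in $\bA$, and $C_E(w)=\gen x$.

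Suppose $N_G(E)$ normalizes $R\in\hB_p$. We have $C_G(E)=(\bA\bK)^F$. By Lemma \ref{axb}, $R$ centralizes $\bK^F=SL_5^\epsilon(q)$ and $C_R(E)\le\bA$. So $\gen x$ is the only subgroup of order $p$ in $R$ that can be normalized by the $p$-group $E\gen w$. Consequently $x\in Z(R)$, and $\Gamma(R)$ generates at least $p$ distinct cyclic subgroups.

Both $R$ and $\bA_R$ lie in $C_{\bX\bY}(\bK^F)=\bX\bA$, a connected reductive group with maximal torus $\bA$. As $\bA_R$ contains at least $p$ tori $\bA_z$, it is conjugate to $\bA$ under $\bX$, and so $R\le\bA_R$. Now $N_G(R)$ normalizes $\bA_R$, hence $\bK=C_{\bG}(\bA_R)'$, hence $\bX$. The group $N_{\bX}(\bA_R)^F$ is an extension of a $p$-group by $S_p$. Since $p\le3$, it has a normal Sylow $p$-subgroup, which is not contained in $\bA_R$. This contradicts Lemma \ref{rad}(a), and (BT) fails.
\end{proof}

\begin{prop}
Let $G=E_6^\epsilon(q)$ and $p=3\mid q-\epsilon$. Then {\rm(H)} fails if and only if $9\mid q-\epsilon$.
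\end{prop}

\begin{proof}
In the adjoint group, elements of order $3$ have centralizers $A_5T_1$, $D_5T_1$, $A_4A_1T_1$, $A_2^3.3$ and $D_4T_2.3$. In the first three cases the derived group has center of order prime to $3$. Each of the last two types lifts to a single class of elements of order $3$ in $\bG$, and so gives a single class in $G$. The centralizer orders show that $\Gamma$ is the class of type $A_2^3.3$.

Let $x\in G$ have type $D_4T_2.3$. We may take its lifts in a maximal torus $\bT$ on which $F$ is the $\epsilon q$-th power map. Their centralizer is $\bA\bD$, where $\bA\le\bT$ is a two-dimensional torus containing $Z(\bG)$, $\bD=Spin_8$, and $\bA\cap\bD$ is a $2$-group. Let $B$ and $D$ be the images of $O_3(\bA^F)$ and $\bD^F$ in $G$. Both are normal in $N_G(\gen x)$. Moreover $x\in B$, $B\cap D=1$, $|C_G(x):D|=(q-\epsilon)^2$, and $|B|$ is the $3$-part of $(q-\epsilon)^2/3$.

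Suppose $9\nmid q-\epsilon$. Then $C_G(x)/D$ has abelian Sylow $3$-subgroups, so $x\notin U'$ for any $3$-subgroup $U\le C_G(x)$. Thus, for every $3$-subgroup $U$ of $G$, all elements of order $3$ in $U'\cap Z(U)$ lie in $\Gamma$. Proposition \ref{crit}(d) applies.

Suppose $9\mid q-\epsilon$, so that $|B|\ge27$. The normalizer of $W(D_4)$ in the Weyl group is $W(F_4)$. An element of type $A_2\tilde A_2$ in it has no nonzero fixed vector on the root lattice of $E_6$; it is a Coxeter element of a subsystem $A_2^3$. Its lifts to $N_{\bG}(\bT)$ are all conjugate to a product of three permutation matrices, so they have order $3$. Let $g\in G$ be the image of an $F$-fixed lift.

The centralizers of $g$ in $\bG$ and $\bD$ have dimensions $72/3$ and $24/3$. So $g\in\Gamma$, and $g$ induces a triality of $\bD$ with fixed group $PGL_3$. Its fixed group on the torus $\bA/Z(\bG)$ has order $3$, and equals $\gen x$. Thus $E=\gen{x,g}$ is distinguished, $C_G(E)=E\times PGL_3^{\pm}(q)$, and $O_3(C_G(E))=E$. A $3$-element of $C_G(x)$ either lies in $B\times D$ or acts on $B$ as $g^{\pm1}$.

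Suppose $N_G(E)$ normalizes $R\in\hB_3$. By Lemma \ref{axb}, $C_R(E)\le E$. The group $Y=N_B(E)$ is larger than $\gen x$, so $C_E(Y)=\gen x$. Taking fixed points of $YE$ on $Z(R)$ gives $x\in Z(R)$. The projection $R_1$ of $R\cap(B\times D)$ to $D$ is normalized by $C_G(E)$. Hence $C_{R_1}(E)\le E\cap D=1$, and $R_1=1$.

Elements of $B$ centralize $\bD$, so they are not in $\Gamma$. An element of $\Gamma(R)$ therefore acts on $B$ as $g^{\pm1}$. It follows that $R\cap B=\gen x$ and $R\cong3^2$. The group $N_B(R)>\gen x$ does not centralize $R$, so it is transitive on the three other subgroups of order $3$ in $R$. Thus $R\setminus\gen x\subseteq\Gamma$, and $N_G(R)$ normalizes $\gen x$ and $B$. This contradicts Lemma \ref{rad}(a), and (BT) fails.
\end{proof}

\begin{prop}
Property {\rm(H)} fails for $G=E_8(q)$, $q$ odd, and $p=2$.
\end{prop}

\begin{proof}
The set $\Gamma$ is the class of type $D_8$. Choose a maximal torus $\bT$ on which $F$ is the $\eta q$-th power map, where $\eta=\pm1$ and $q\equiv\eta\pmod4$. Let $x\in\bT$ be an involution with centralizer $\bX\bY$ of type $A_1E_7$. Bars denote images modulo $\gen x$.

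Let $a_1\in\bT\cap\bX$ have order $4$, and let $a_2\in\bT\cap\bY$ generate the center of a subsystem subgroup $SL_8/\mu_2$. Let $b_1\in\bX^F$ and $b_2\in\bY^F$ lift the elements $-1$ of the two Weyl groups. Then $b_1b_2$ inverts $\bT$, so it is an involution of type $D_8$. Each $Q_i=\gen{a_i,b_i}$ is a quaternion group of order $8$ with center $\gen x$, and $\overline Q_1$ is self-centralizing in $\overline{\bX}$. The normalizer of $\overline Q_2$ in $\overline{\bY}$ is the subgroup $(2^2\times D_4).S_3$ of \cite{clss}. More precisely, the centralizer is $\overline Q_2\times\overline{\bD}$, with $\bD$ connected and $\overline{\bD}=PSO_8$, and the normalizer induces $S_3$ on $\overline Q_2$.

Take a coset $u_2\bD$ of order $3$ in $N_{\bY}(Q_2)/\bD$. As $F$ centralizes $Q_2$, it maps this coset to $u_2\bD$ or $xu_2\bD$, and comparing orders shows that it fixes the coset. By Lang's theorem we may take $u_2\in\bY^F$. Likewise some $u_1\in\bX^F$ induces an automorphism of order $3$ on $Q_1$. After inverting $u_1$ if necessary, $u=u_1u_2$ normalizes the distinguished subgroup $E=\gen{x,a_1a_2,b_1b_2}\cong2^3$. So does the extraspecial group $Q=Q_1Q_2$. Also $C_G(E)=E\bD^F$, and $O_2(C_G(E))=E$.

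Suppose $N_G(E)$ normalizes $R\in\hB_2$. By Lemma \ref{axb}, $C_R(Q)\le C_E(Q)=\gen x$, so $x\in Z(R)$. Let $R_1,R_2$ be the projections of $\overline R$ to $\overline{\bX}$ and $\overline{\bY}$. The normalizer of $\overline Q_i$ in the $2$-group $R_i\overline Q_i$ is $u$-invariant, so it centralizes $\overline Q_i$. It is also normalized by $\bD^F$, and therefore it equals $\overline Q_i$. Hence $R\le Q$.

Now $u$ has no nontrivial fixed points on $\overline Q$, and $Z(R)\ne\gen x$. So $R\cong2^3$ and $R_1=\overline Q_1$. The six elements of $R\setminus\gen x$ are conjugate under $Q\gen u$, so they all lie in $\Gamma$. Thus $N_G(R)$ centralizes $x$ and normalizes $Q_1$. This contradicts Lemma \ref{rad}(a), and (BT) fails.
\end{proof}

The propositions of Sections 4, 5 and 6 cover all pairs $(G,p)$ in Theorem 2, and the failures found are those of Table 1. Theorem 2 is proved.

\end{document}
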